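\documentclass[aps,prd,a4paper,nofootinbib]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{result}{Result}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{Nonlinear gravitational waves in a de Sitter universe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The exact linearized Bondi-Sachs solutions for outgoing gravitational waves in de
Sitter spacetime are carried into the nonlinear theory. The second order equations
are solved for any finite set of multipoles of either parity, with arbitrary time
dependence and no symmetry. The interaction of any two waves is found to be again a
polynomial in $1/r$, and it leaves no tail. The only tail is due to the mass $M$ and
spin $S$ of the source. It is given by one explicit integral, which they enter through
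the Killing vector $M\partial_u+(\Lambda/3)S\partial_\phi$. Thus spin produces a tail
when $\Lambda>0$, although it does not when $\Lambda=0$. The energy of a burst can be
read from a permanent change in the tidal field, with the same result at every radius
and for inertial and accelerated observers. The polynomial form fails at third order,
but the perturbation series can be continued to every order by quadratures.
\end{abstract}

\maketitle

\section{Introduction}

A gravitational wave (GW) is scattered by the curvature that it meets after leaving its
source, including the curvature of the wave itself. For asymptotically flat
spacetimes~\cite{Bondi62,Sachs62} the consequences have been studied for sixty years.
The most characteristic one is the tail, a part of the field that lags behind the light
cone and depends on the whole history of the source. The cosmological constant
$\Lambda$ is observed to be positive, so one would like to know which nonlinear
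interactions produce tails when $\Lambda>0$, and how a source then loses mass. The
simplest setting for these questions is perturbation theory about de Sitter spacetime.

At first order that theory is now well developed. Ashtekar {\it et al.}~\cite{ABK} and
Date and Hoque~\cite{DH} studied quadrupole radiation. Bishop~\cite{Bishop} solved the
linearized Bondi-Sachs equations for $\ell=2$ and found that the outgoing solution is a
polynomial in $1/r$. He also found that the GW energy inferred from $\psi_4$ is not
normally conserved for inertial observers, and he left the theory of mass loss open.
Later work treated both parities and obtained flux laws that are quadratic in the
linear field~\cite{CHS,KL,BBP,CHK,HHKV}. Most recently, Harsh {\it et
al.}~\cite{HSV} and Comp\`ere and Hoque~\cite{CH} have found the linear field of a
general source at all multipole orders. For the nonlinear equations, the leading terms
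of the expansion at infinity are known~\cite{PST,CFR,BBP}, and the tail of a test
scalar field due to a central mass has been studied~\cite{Chu}. We are not aware of a
solution for the second order radiative field at finite distance.

More is known when $\Lambda=0$. The mass of the source produces a
tail~\cite{BR,BD}, whereas its spin gives only instantaneous
terms~\cite{Blanchet98,Almeida}. The interaction of two quadrupoles has been
calculated explicitly~\cite{HR,Blanchet98,BCFOS}. The work closest to ours is that of
Rostworowski~\cite{Rost}. He considered axisymmetric, twist-free waves with $\ell=2$ and
$\ell=4$ on Minkowski spacetime, and reduced the absence of a second order tail to one
consistency condition in a recursion in powers of $1/r$. He verified the condition in
these cases, and expects it to hold for arbitrary multipoles.

In this paper we solve the second order equations about de Sitter spacetime for all
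multipoles and both parities. We meet a consistency condition of the same kind, and
prove that it holds for every pair of waves and every value of $\Lambda$. Thus the
polynomial form found in~\cite{Bishop} survives the interaction of waves with each
other. The condition fails for the interaction of a wave with the mass and, when
$\Lambda\neq0$, with the spin, and we obtain the resulting tail in closed form. The
proof avoids calculating the quadratic source. The condition is written as a residue of
the cubic Einstein-Hilbert vertex at $r=0$, and the residue is evaluated by means of the
reflection $r\to-r$. This is related to the observation in effective field theory that
short-distance logarithms first affect the multipole moments at relative order
$G^2$~\cite{GR}.

The solutions are valid in the vacuum region outside the source, on both sides of the
cosmological horizon and up to $r=\infty$. They are series in the amplitude, and we make
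no claim about convergence. By a tail we mean a tail in the curvature, and not the term
inside the light cone that occurs in the harmonic gauge metric already at first order.

Section~\ref{s-eq} gives the field equations, and Section~\ref{s-lin} their linearized
solution. The nonlinear corrections are constructed in Section~\ref{s-nl}, which
contains the main result. Tails and energy are the subject of Section~\ref{s-GW}, and a
binary is considered in Section~\ref{s-bin}. Section~\ref{s-conc} concludes, and
Appendix~\ref{a-check} checks one case by direct calculation. We set $G=c=1$.

\section{The Einstein equations in Bondi-Sachs form}
\label{s-eq}

The metric is
\begin{equation}
ds^2=-e^{2\beta}\frac{V}{r}du^2-2e^{2\beta}du\,dr
+r^2h_{AB}(dx^A-U^Adu)(dx^B-U^Bdu),
\end{equation}
with $\det h_{AB}=\det q_{AB}$ and $q_{AB}$ the unit sphere metric. We write
\begin{equation}
h=q\exp\gamma,\qquad V=rf+w,\qquad f=1-\alpha^2r^2,\qquad \alpha=\sqrt{\Lambda/3},
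\end{equation}
where $\gamma_{AB}$ is symmetric and trace-free. The de Sitter metric $\bar g$ has
$\gamma=\beta=U^A=w=0$. A dot denotes $\partial_u$ and a prime $\partial_r$. We put
$x=1/r$, and $F_n$ is the coefficient of $x^n$ in a quantity $F$.

Let $\cD_A$ and $\mathcal R$ be the connection and scalar curvature of $h_{AB}$. The
$ra$ components of $G_{ab}+\Lambda g_{ab}=0$ are the hypersurface equations
\begin{align}
\beta'&=\frac{r}{16}\,{\rm tr}\,(h^{-1}h')^2,\label{e-b}\\
\left(r^4e^{-2\beta}h_{AB}U^{B\prime}\right)'&=2r^4\left(r^{-2}\cD_A\beta\right)'
-r^2\cD_B(h^{-1}h')^B{}_A,\label{e-U}\\
2V'&=e^{2\beta}\left(\mathcal R-6\alpha^2r^2-2\cD^2\beta-2|\cD\beta|^2\right)
+r^{-2}\cD_A(r^4U^A)'-\tfrac12r^4e^{-2\beta}h_{AB}U^{A\prime}U^{B\prime}.\label{e-V}
\end{align}
The trace-free part of the $AB$ components is $e^{-2\beta}\cE_{AB}$, where
\begin{align}
\cE_{AB}=\Big[\,&r(\partial_u+\Lie_U)(rh_{AB})'+\tfrac12r^2\Lie_{U'}h_{AB}
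-\tfrac12r^2(\cD_CU^C)h'_{AB}-\tfrac12(rVh'_{AB})'\nonumber\\
&-2e^\beta\cD_A\cD_Be^\beta
-\tfrac12r^4e^{-2\beta}h_{AC}h_{BD}U^{C\prime}U^{D\prime}\,\Big]^{\rm TF},
\label{e-ev}
\end{align}
and $\cE_{AB}=0$ is the evolution equation. These are the standard equations~\cite{MW},
with $\Lambda$ included and the terms in $U^A$ collected into Lie derivatives on the
sphere. When they hold, the Bianchi identities imply the trace of the $AB$ equation, and
they show that $r^2$ times the $uA$ equation is independent of $r$. Once that equation
holds, the same is true of the $uu$ equation. The $r^{-2}$ terms of these two equations
are the supplementary conditions. This argument also applies at each order of a
perturbation series, provided that the lower orders have been solved.

We will need the behaviour at large $r$. It is known~\cite{PST,CFR}, but the
derivation is short. Let $h$ be analytic in $x$ at $x=0$, with
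\begin{equation}
h_{AB}=H_{AB}+C_{AB}\,x+\tfrac14|C|^2H_{AB}\,x^2+\cO(x^3),
\label{e-as}
\end{equation}
where $C_{AB}$ is trace-free, and the norm and the connection $\nabla_A$ are those of
$H_{AB}$. Then $h^{-1}h'=-Cx^2+\cO(x^4)$, and the solution of Eq.~(\ref{e-b}) that
vanishes at infinity is $\beta=-|C|^2x^2/32+\cO(x^4)$. To $\cO(x^2)$, the two terms on
the right of Eq.~(\ref{e-U}) are $\frac14x\nabla_A|C|^2$ and
$\nabla^BC_{AB}-\frac14x\nabla_A|C|^2$. The terms in $x$ cancel, so $U^A$ contains no
logarithm. In Eq.~(\ref{e-V}) the terms in $x$ come from $\mathcal R$ and from $U^A$.
They are $\pm x\nabla^A\nabla^BC_{AB}$, and cancel also. Hence
\begin{equation}
U^A=U_0^A-\tfrac12x^2\nabla_BC^{AB}+\cO(x^3),\qquad
V=-\alpha^2r^3+\vartheta r^2+\cO(r),\qquad \vartheta=\nabla_AU_0^A.
\end{equation}
The leading term of $\cE_{AB}$ is proportional to $r$, and it vanishes if
\begin{equation}
(\partial_u+\Lie_{U_0})H_{AB}=\vartheta H_{AB}+\alpha^2C_{AB}.
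\label{e-X}
\end{equation}
Suppose that this holds, and ignore multiples of $xH$ and terms $\cO(x^2)$. The last two
terms in Eq.~(\ref{e-ev}) then drop out, and the first four are
\begin{equation}
r(\vartheta H+\alpha^2C)+x\left(\Lie_{U_2}H-\tfrac14\alpha^2|C|^2C\right),\quad
-x\Lie_{U_2}H,\quad \tfrac12\vartheta C,\quad
-\alpha^2rC+\tfrac12\vartheta C-\tfrac14\alpha^2|C|^2H.
\end{equation}
Their sum is $(r\vartheta-\frac14\alpha^2|C|^2)h$, which is pure trace. Therefore
Eqs.~(\ref{e-as}) and (\ref{e-X}) imply
\begin{equation}
\cE_{AB}=\cO(x^2).
\label{e-fall}
\end{equation}

\section{The linearized equations and their solution}
\label{s-lin}

Let $Z=Z_{\ell m}$ be a real orthonormal spherical harmonic, $D_A$ the connection of
$q_{AB}$, and
\begin{equation}
L=\ell(\ell+1),\qquad\lambda=(\ell-1)(\ell+2).
\end{equation}
Put $Z_A=D_AZ$ for even parity and $Z_A=\epsilon_A{}^BD_BZ$ for odd parity, and let
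$Z_{AB}$ be the trace-free part of $D_{(A}Z_{B)}$. For both parities
$D^BZ_{AB}=-\lambda Z_A/2$, and the squared norms of $Z_A$ and $Z_{AB}$ are $L$ and
$\lambda L/2$. At linear order $\beta=0$. We write $\gamma_{AB}=JZ_{AB}$, $U_A=UZ_A$,
and replace $w$ by $wZ$, with $w=0$ for odd parity. Then
\begin{equation}
(r^4U')'=\tfrac12\lambda r^2J',\qquad
2w'=\tfrac12\lambda LJ-Lr^{-2}(r^4U)',\qquad
\cE=r(r\dot J)'-\tfrac12(r^2fJ')'+(r^2U)'.
\label{e-lin}
\end{equation}

For $\ell\ge2$, the first equation is solved in terms of a function $\Phi(u,x)$ by
$r^2J'=(r\Phi)'$ and $r^3U'=\lambda\Phi/2$. Near $x=0$ this gives
\begin{align}
J&=J_0+\sum_{k\ge0}\frac{k-1}{k+1}\Phi_kx^{k+1},\qquad
U=U_0-\frac\lambda2\sum_{k\ge0}\frac{\Phi_kx^{k+2}}{k+2},\nonumber\\
w&=-LU_0r^2+\frac{\lambda L}{4}J_0r+w_0
-\frac{\lambda L}{2}\sum_{k\ge1}\frac{\Phi_kx^k}{(k+1)(k+2)}.
\label{e-JUw}
\end{align}
Note that $J_2=0$, as required by Eq.~(\ref{e-as}). Substituting into the last of
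Eqs.~(\ref{e-lin}), we find
\begin{equation}
\cE=(\dot J_0+\alpha^2\Phi_0+2U_0)\,r-\sum_{k\ge1}\frac{k}{2(k+2)}(\cM\Phi)_k\,x^{k+1},
\label{e-EM}
\end{equation}
where
\begin{equation}
\cM\Phi=2\partial_x\dot\Phi+\partial_x\left[(x^2-\alpha^2)\partial_x\Phi\right]-L\Phi.
\end{equation}
We always choose $U_0=-(\dot J_0+\alpha^2\Phi_0)/2$, which removes the first term of
Eq.~(\ref{e-EM}). With $\Phi^{(k)}=\partial_x^k\Phi$,
\begin{equation}
\partial_x^k\cM\Phi=2\dot\Phi^{(k+1)}+(x^2-\alpha^2)\Phi^{(k+2)}+2(k+1)x\Phi^{(k+1)}
-(\ell-k)(\ell+k+1)\Phi^{(k)},
\label{e-dk}
\end{equation}
and in particular
\begin{equation}
(\cM\Phi)_k=2(k+1)\dot\Phi_{k+1}-\alpha^2(k+1)(k+2)\Phi_{k+2}-(\ell-k)(\ell+k+1)\Phi_k.
\label{e-rec}
\end{equation}

The linearized supplementary conditions are the $r^{-2}$ terms of the $R_{0A}$ and
$R_{00}$ equations of~\cite{Bishop}. In the present variables they read
\begin{align}
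\mbox{odd:}\quad&3\dot U_3-4\alpha^2U_4-LU_2=0,\label{e-so}\\
\mbox{even:}\quad&3\dot U_3-4\alpha^2U_4-w_0=0,\qquad
\dot w_0+L\dot U_2-\tfrac32\alpha^2LU_3-\tfrac18\lambda L^2J_0=0.\label{e-se}
\end{align}
The left side of Eq.~(\ref{e-so}) equals $-\lambda(\cM\Phi)_0/4$. Thus every solution of
$\cM\Phi=0$ gives a solution of all the linearized equations, on taking
\begin{equation}
J_0=0\quad\mbox{(odd)},\qquad
w_0=-\frac{\lambda L}{4}\Phi_0,\quad J_0=\frac{2\alpha^2\Phi_1-4\dot\Phi_0}{L}
\quad\mbox{(even)}.
\end{equation}
An outgoing wave is a solution for which $\Phi$ is a polynomial of degree $\ell$. Its
leading coefficient $\Phi_\ell=a(u)$ is free, and we call it the profile. Solving
Eq.~(\ref{e-dk}) at $x=\alpha$ for $k=\ell-1,\dots,0$ gives
\begin{equation}
\Phi=\sum_{k=0}^\ell\frac{2^{\ell-k}\,\ell!\,(\ell+k)!}{(2\ell)!\,k!\,(\ell-k)!}\,
(x-\alpha)^k\prod_{n=k+1}^{\ell}(\partial_u+n\alpha)\,a.
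\label{e-out}
\end{equation}
For $\ell=2$ and even parity this is, up to normalization, the solution
of~\cite{Bishop} in the gauge $\beta_0=0$, $C_1=-(\omega^2+\alpha^2)C_3/3$.

For $\ell\le1$ there is no $J$, and we take $U=U_3x^3$. The conditions are $\dot w_0=0$
for $\ell=0$, $\dot U_3=0$ for odd $\ell=1$, and $w_0=3\dot U_3$,
$\dot w_0=3\alpha^2U_3$ for even $\ell=1$. These modes carry the ten de Sitter charges.
The last of them describe a displacement of the centre of mass, which we take to be at
$r=0$ to first order. The others give $w=-2M$ and $U^A=2S^Ax^3$, where $M$ is the mass,
and $S^A\partial_A=S\partial_\phi$ if the spin $S$ is along the polar axis. The
corresponding metric perturbation is
\begin{equation}
k_Q=\frac{2M}{r}du^2-\frac4rS_A\,dx^Adu.
\label{e-kQ}
\end{equation}
From now on the metric is $\bar g+\epsilon k+\cO(\epsilon^2)$, where $k$ is the sum of
$k_Q$ and finitely many outgoing waves with smooth profiles.

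\section{The nonlinear corrections}
\label{s-nl}

\subsection{Construction at any order}
\label{s-any}

Suppose that the equations have been solved through order $\epsilon^{N-1}$. Suppose also
that the coefficients of $\gamma,\beta,U^A,w/r^2$ are finite sums of harmonics, analytic
in $x$ for $0\le x<\infty$, and satisfy Eqs.~(\ref{e-as}) and (\ref{e-X}). The order
$\epsilon^N$ is found in three steps.

First, take the order $\epsilon^N$ part of $\gamma$ to be $\gamma_2x^2$, with $\gamma_2$
fixed by Eq.~(\ref{e-as}); for $N=2$ it is zero. Choose $U_0^A$ to satisfy
Eq.~(\ref{e-X}). This is possible because each trace-free tensor harmonic is the
trace-free part of $D_{(A}Z_{B)}$. Integrate the hypersurface equations with
$\beta_0=U_3^A=w_0=0$. By Section~\ref{s-eq} no logarithms arise, and each harmonic of
$\cE_{AB}$ has at order $\epsilon^N$ a coefficient $e(u,x)=\cO(x^2)$.

Second, add a field of the form~(\ref{e-JUw}) in each harmonic with $\ell\ge2$. By
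Eq.~(\ref{e-EM}) the evolution equation holds if
\begin{equation}
\cM\Phi=s,\qquad s=\frac{2e}{x}+4\int_0^x\frac{e}{x^2}\,dx,
\qquad\mbox{that is,}\quad s_k=\frac{2(k+2)}{k}\,e_{k+1}.
\label{e-master}
\end{equation}
The last term of Eq.~(\ref{e-dk}) vanishes for $k=\ell$; this is the cancellation behind
the Newman-Penrose constants~\cite{NP}. So $\Theta=\Phi^{(\ell+1)}$ satisfies the
transport equation
$2\dot\Theta+(x^2-\alpha^2)\partial_x\Theta+2(\ell+1)x\Theta=s^{(\ell)}$. Define
\begin{equation}
\Delta(\tau,x)=\cosh\frac{\alpha\tau}2+\frac x\alpha\sinh\frac{\alpha\tau}2,\qquad
X(\tau,x)=2\partial_\tau\ln\Delta.
\end{equation}
Since $X(0,x)=x$ and $2\partial_\tau X=\alpha^2-X^2$, the curves $(u-\tau,X)$ are the
characteristics, and $X$ lies between $x$ and $\alpha$. The solution that vanishes at
$u=u_0$ is
\begin{equation}
\Theta(u,x)=\frac12\int_0^{u-u_0}
\frac{s^{(\ell)}\big(u-\tau,X(\tau,x)\big)}{\Delta(\tau,x)^{2\ell+2}}\,d\tau,
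\label{e-Theta}
\end{equation}
and it is analytic for $0\le x<\infty$. If $s^{(\ell)}$ is bounded in the past we may take
$u_0=-\infty$. This gives the only $\Theta$ that is bounded in the past, which is our
condition of no incoming radiation. Now integrate $\Theta$ from $x=0$ a total of
$\ell+1$ times. The result satisfies Eq.~(\ref{e-master}) up to a polynomial of degree
less than $\ell$, and Eq.~(\ref{e-rec}) removes that polynomial by a choice of
$\Phi_{\ell-1},\dots,\Phi_0$.

Third, the supplementary conditions have to be met. Adding functions $\Phi_0(u)$,
$J_0(u)$ or $w_0(u)$, or $U_3(u)$ when $\ell=1$, preserves the other equations. It
changes the conditions by the left sides of Eqs.~(\ref{e-so}) and (\ref{e-se}). For
$\ell\ge2$ the conditions are therefore solved algebraically, by $\Phi_0$ for odd parity
and by $w_0$ and then $J_0$ for even parity. For $\ell\le1$ they are the ordinary
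differential equations of Section~\ref{s-lin} with known sources. This completes the
induction.

\begin{result}
\label{r-all}
For every $u_0$, the first order solution $k$ extends to a formal power series in
$\epsilon$ that solves the vacuum equations for $u\ge u_0$, $r>0$. Each order follows
from the lower ones by quadratures, and its $\gamma,\beta,U^A,w/r^2$ are analytic in
$1/r$ through the horizon and at $r=\infty$.
\end{result}

\subsection{The second order solution}
\label{s-second}

At second order $s$ is a polynomial in $x$, and we can try to solve
Eq.~(\ref{e-master}) without integrating in time. Working down from the highest power,
Eq.~(\ref{e-rec}) determines $\Phi_k$ for each $k\ne\ell$. At $k=\ell$ the coefficient of
$\Phi_k$ vanishes. Setting $\Phi_\ell=0$, we obtain a polynomial $\Phi_{\rm pol}$ with
\begin{equation}
\cM\Phi_{\rm pol}=s-\rho(u)\,x^\ell.
\label{e-rho}
\end{equation}
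A polynomial solution of Eq.~(\ref{e-master}) exists if and only if $\rho=0$. Indeed, if
$\Phi$ is a polynomial and $\cM\Phi$ has degree at most $\ell$, then Eq.~(\ref{e-rec})
shows that $\Phi$ has degree at most $\ell$, and hence that $(\cM\Phi)_\ell=0$.

The value of $\rho$ turns out to involve only the Killing vector
\begin{equation}
K=M\partial_u+\alpha^2S^A\partial_A.
\label{e-K}
\end{equation}
For each $\ell\ge2$ and each parity, define new profiles $\tilde a_{\ell m}$ from the
first order profiles by
\begin{equation}
\sum_m\tilde a_{\ell m}Z_{\ell m}=K\Big(\sum_ma_{\ell m}Z_{\ell m}\Big).
\end{equation}
They are the profiles of the outgoing wave $\Lie_Kk$.

\begin{result}
\label{r-main}
In every harmonic with $\ell\ge2$,
\begin{equation}
\rho=-2(2\ell+1)\,\tilde a_{\ell m}.
\label{e-main}
\end{equation}
If the profiles and their derivatives are bounded in the past, the second order
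solution with no incoming radiation can therefore be taken as the sum of two parts.
\begin{enumerate}
\item[(i)] In the first part, $\gamma,\beta,U^A,w/r^2$ are polynomials in $1/r$. For
$\ell\ge2$ the coefficients are quadratic in $M$, $S$, the profiles and finitely many of
their derivatives, all at the same time $u$. For $\ell\le1$ they also contain the second
order charges $w_0(u)$, $U_3(u)$.
\item[(ii)] The second part is a tail, obtained as in Section~\ref{s-any} from
\begin{equation}
\partial_x^{\ell+1}\Phi_{\rm tail}=-(2\ell+1)\,\ell!\int_0^\infty
\frac{\tilde a_{\ell m}(u-\tau)\,d\tau}
{\left[\cosh(\alpha\tau/2)+\sinh(\alpha\tau/2)/(\alpha r)\right]^{2\ell+2}}.
\label{e-tail}
\end{equation}
\end{enumerate}
A polynomial solution exists if and only if $\Lie_Kk=0$. In particular, the interaction
of any two outgoing waves is polynomial.
\end{result}

Given Eq.~(\ref{e-main}), the rest follows from Eq.~(\ref{e-rho}), from
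Eq.~(\ref{e-Theta}) with $s=\rho x^\ell$, and from the third step above. An outgoing wave
can of course be added at second order; this only redefines the profiles. It remains to
prove Eq.~(\ref{e-main}).

Since $\rho$ is quadratic in $k$, we consider the part that is bilinear in two
constituents $k_1,k_2$ of $k$. This part is a differential polynomial in the profiles
with constant coefficients. So it is enough to take profiles proportional to
$e^{i\omega u}$, with non-zero frequencies whose sum is also non-zero.

\subsection{A residue formula for $\rho$}

For $r<1/\alpha$ introduce the static time $t=u+\alpha^{-1}{\rm artanh}\,\alpha r$, and
coordinates $y^i=rn^i$ with $n^i$ the unit radial vector. The components of $\bar g$ in
the coordinates $(t,y^i)$ are analytic at $y=0$. Call a tensor {\it admissible} if its
components in these coordinates are $e^{i\omega t}$ times finite sums of spherical
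harmonics, with coefficients that are analytic in the complex disc $|r|<1/\alpha$ except
for a pole at $r=0$. The outgoing waves with harmonic profiles and $k_Q$ are admissible.
For a time-independent admissible scalar $F$, put
\begin{equation}
\langle F\rangle=\mathop{\rm Res}_{r=0}\ r^2\oint F\,d\Omega.
\end{equation}
If $F$ is the divergence of a time-independent admissible vector $v^a$, then
$r^2\oint F\,d\Omega=\partial_r(r^2\oint v^rd\Omega)$, and $\langle F\rangle=0$.

For $g=\bar g+k$ write
\begin{equation}
\sqrt{-g}\,(G^{ab}+\Lambda g^{ab})
=\sqrt{-\bar g}\left(\cG_1^{ab}[k]+\cG_2^{ab}[k,k]+\dots\right),
\end{equation}
with $\cG_2$ symmetric and bilinear, and let a dot between tensors denote full
contraction. The left side is the variation of an action. Hence $k_2\cdot\cG_1[k_1]$ and
$k_3\cdot\cG_2[k_1,k_2]$ are symmetric in their arguments, up to divergences of vectors
built from the arguments and their derivatives. For admissible linearized solutions whose
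frequencies sum to zero, it follows that
\begin{equation}
T(k_1,k_2,k_3)=\langle k_3\cdot\cG_2[k_1,k_2]\rangle
\end{equation}
is totally symmetric. Covariance of the field equations gives, for any vector $\xi$ and
any linearized solution $k$,
\begin{equation}
2\cG_2[\Lie_\xi\bar g,k]=-\cG_1[\Lie_\xi k].
\label{e-gauge}
\end{equation}
If $\xi$ is admissible, $\cG_1$ can be moved onto $k_3$ inside $\langle\ \rangle$, so
$T(\Lie_\xi\bar g,k,k_3)=0$. Thus $T$ is invariant under admissible gauge
transformations.

Let $\omega\ne0$ be the sum of the frequencies of $k_1$ and $k_2$, and fix a harmonic with
$\ell\ge2$. The equation $\cM\Phi=0$ has a regular singular point at $r=0$, with a solution
$\Phi=e^{-i\omega u}r^{\ell+1}(1+\cO(r))$ that is analytic for $|r|<1/\alpha$. Integrate
$r^2J'=(r\Phi)'$, $r^3U'=\lambda\Phi/2$ and the equation for $w$ outward from $r=0$. This
gives an admissible perturbation $j$ with components $\cO(r^\ell)$, and
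\begin{equation}
J=\frac{\ell+2}{\ell}\,r^\ell e^{-i\omega u}(1+\cO(r)).
\end{equation}
Equation~(\ref{e-EM}) holds for $j$ without its first term and with the sum over
$k\le-\ell-1$, so $\cE=0$. The supplementary conditions hold because $\cG_1[j]$ is bounded
as $r\to0$. Hence $j$ is a linearized solution.

Now let $p$ be the second order metric perturbation, bilinear in $k_1$ and $k_2$, that is
produced by the first step of Section~\ref{s-any} together with $\Phi_{\rm pol}$. It is
admissible. Consider the residual $P=\cG_1[p]+2\cG_2[k_1,k_2]$. The hypersurface equations
say that $P^{ua}=0$. By Eqs.~(\ref{e-EM}) and (\ref{e-rho}), the trace-free part of
$P_{AB}$ in the chosen harmonic is $\ell\rho\,x^{\ell+1}Z_{AB}/(2\ell+4)$. The only
non-zero components of $j$ are $j_{uu}$, $j_{uA}$ and the trace-free $j_{AB}$, so
$\langle j\cdot P\rangle=\lambda L\rho e^{-i\omega u}/4$. Also
$\langle j\cdot\cG_1[p]\rangle=\langle p\cdot\cG_1[j]\rangle=0$. Therefore
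\begin{equation}
\rho\,e^{-i\omega u}=\frac{8}{\lambda L}\,T(k_1,k_2,j).
\label{e-res}
\end{equation}

\subsection{The interaction of two waves}

Let $\sigma$ act on the $(t,y^i)$ components of an admissible tensor by
$(r,n^i)\to(-r,-n^i)$. It commutes with $\partial_t$ and $\partial/\partial y^i$, and it
fixes any field that is analytic in $y$. So it commutes with $\cG_1$ and $\cG_2$. A
singular field need not be fixed; for example, $1/r$ changes sign. If $\sigma F=F$ then
$\oint F\,d\Omega$ is even in $r$, and $\langle F\rangle=0$. Hence
\begin{equation}
T(k_1,k_2,k_3)=0\quad\mbox{if two arguments are odd under $\sigma$ and one is even.}
\label{e-par}
\end{equation}

To use this we need the standard description of linearized solutions in Regge-Wheeler
gauge~\cite{Muk,KIS,KI}. A solution in one harmonic, with $\ell\ge2$ and $\omega\ne0$, is
gauge equivalent to
\begin{align}
\mbox{even:}\quad&\left[\hat\nabla_\mu\hat\nabla_\nu(r\Psi)\right]^{\rm TF}Z\,dx^\mu dx^\nu
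+\Big(f\partial_r\Psi+\frac{L\Psi}{2r}\Big)Z\,r^2q_{AB}\,dx^Adx^B,\nonumber\\
\mbox{odd:}\quad&2\left[f\partial_r(r\Psi)\,dt+f^{-1}r\,\partial_t\Psi\,dr\right]Z_A\,dx^A.
\label{e-RW}
\end{align}
Here $x^\mu=(t,r)$, $\hat\nabla$ and TF refer to the metric $-fdt^2+dr^2/f$, and
$\Psi\propto e^{i\omega t}$ solves $\hat\nabla^\mu\hat\nabla_\mu\Psi=L\Psi/r^2$. The gauge
vector is obtained from the solution by differentiation and multiplication by rational
functions of $r$, with no integration. It is admissible if the solution is.

The equation for $\Psi$ is unchanged under $r\to-r$. Its exponents at $r=0$ are
$\nu=\ell+1$ and $\nu=-\ell$, and they differ by an odd integer. So it has two solutions of
the form $r^\nu e^{i\omega t}$ times an analytic function of $r^2$. Substitute these into
Eq.~(\ref{e-RW}), and use $r\,dr=y\cdot dy$. For even parity, the coefficients of $dr^2$ and of
$r^2q_{AB}dx^Adx^B$ both begin with $\frac12\nu(\nu+1)r^{\nu-1}Ze^{i\omega t}$, because
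$\nu(\nu-1)=L$. The perturbations therefore have the form
\begin{align}
\mbox{even:}\quad&e^{i\omega t}\,r^{\nu-1}Z
\left[b_1dt^2+b_2\,dt\,(y\cdot dy)+b_3(y\cdot dy)^2+b_4\,dy\cdot dy\right],\nonumber\\
\mbox{odd:}\quad&e^{i\omega t}\left[(y\times\partial_y)(r^{\nu-1}Z)\cdot dy\right]
\left[b_5\,dt+b_6\,y\cdot dy\right],
\label{e-cart}
\end{align}
where the $b_i$ are analytic functions of $r^2$. For $\nu=\ell+1$ we get a solution
$k^{\rm reg}$ that is analytic in $y$, and so even under $\sigma$. For $\nu=-\ell$ we get a
solution $k^{\rm sing}$ that is odd under $\sigma$. Its leading term is a static flat-space
multipole, whose Weyl tensor grows like $r^{-\ell-3}$.

Up to admissible gauge transformations, each outgoing wave is thus a combination of
$k^{\rm reg}$ and $k^{\rm sing}$. The linearized Weyl tensor of $j$ is gauge invariant and
bounded, so $j$ is equivalent to a multiple of $k^{\rm reg}$ alone. Hence $T(k_1,k_2,j)$ is
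a sum of terms with no, one or two singular arguments. With none there is no pole. With
two the term vanishes by Eq.~(\ref{e-par}). With one, the symmetry of $T$ lets us write
the term as $\langle k^{\rm sing}\cdot\cG_2[k_1^{\rm reg},k_2^{\rm reg}]\rangle$, in which
the second factor is analytic in $y$. By Eq.~(\ref{e-cart}), after an integration by parts
on the sphere in the odd case, the angular integral is $r^{-\ell-1}\oint ZF\,d\Omega$ with
$F$ analytic in $y$. Here $Z$ is the harmonic of $k^{\rm sing}$. But
$\oint ZF\,d\Omega=\cO(r^\ell)$, and so there is again no residue after multiplication by
$r^2$.

We conclude from Eq.~(\ref{e-res}) that the interaction of two waves gives $\rho=0$.

\subsection{The interaction with mass and spin}

Now take $k_1=k_Q$, and let $k_2$ be a wave. Using $du=dt-dr/f$ in Eq.~(\ref{e-kQ}), the
parts of $k_Q$ that are odd and even under $\sigma$ are
\begin{equation}
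k_Q^-=\frac{2M}{r}\Big(dt^2+\frac{dr^2}{f^2}\Big)-\frac4rS_Adx^Adt,\qquad
k_Q^+=-\frac{4M}{rf}\,dt\,dr+\frac{4}{rf}S_Adx^Adr.
\end{equation}
Each is a linearized solution. The odd part does not contribute to $T(k_Q,k_2,j)$. For the
singular part of $k_2$ this follows from Eq.~(\ref{e-par}), and for the regular part from
the fact that the components of $k_Q^-$ are $\cO(r^{-2})$.

The even part is pure gauge, $k_Q^+=\Lie_\xi\bar g$, with
\begin{equation}
\xi=\Big(\int\frac{2M\,dr}{rf^2}\Big)\partial_t+\Big(\int\frac{2\,dr}{r^3f}\Big)S^A\partial_A
=2\ln r\;K+\mbox{(admissible)}.
\label{e-xi}
\end{equation}
The logarithm makes $\xi$ inadmissible, and this is the origin of the tail. The spin
contributes to it because $1/(r^3f)$ has residue $\alpha^2$. Since
$\Lie_\xi k_2-2\ln r\,\Lie_Kk_2$ is admissible, Eq.~(\ref{e-gauge}) gives
\begin{equation}
T(k_Q,k_2,j)=-\big\langle j\cdot\cG_1[\ln r\;\Lie_Kk_2]\big\rangle.
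\end{equation}
The right side depends on $M$, $S$ and $k_2$ only through the wave $\Lie_Kk_2$, and $\cG_1$
does not mix harmonics. So in each harmonic and at each frequency,
$\rho$ is a multiple of $\tilde a$ with a factor independent of $M$ and $S$.

The factor can be found from the case $S=0$. The mass enters Eqs.~(\ref{e-b}),
(\ref{e-U}) and (\ref{e-ev}) only through the term $-\frac12(rVh')'$, so $e=M(rJ')'$ with
$J$ the first order wave. Equations~(\ref{e-JUw}) and (\ref{e-master}) give
\begin{equation}
s_{k+1}=2M(k-1)(k+3)\Phi_k\qquad(k\ge1),
\end{equation}
where $\Phi_\ell=a$ and $\Phi_{\ell-1}=\dot a$. By Eq.~(\ref{e-rec}) the leading coefficient
of $\Phi_{\rm pol}$ is $s_{\ell+1}/(2\ell+2)$, and then
\begin{equation}
\rho=s_\ell-\dot s_{\ell+1}=2M\left[(\ell-2)(\ell+2)-(\ell-1)(\ell+3)\right]\dot a
=-2(2\ell+1)M\dot a.
\end{equation}
This is Eq.~(\ref{e-main}).

Finally, consider the terms quadratic in $k_Q$. Since $k_Q$ has $\gamma=\beta=0$, only the
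last term of Eq.~(\ref{e-ev}) contributes to $e$. It has $\ell=2$, it is independent of
$u$, and it gives $s=s_3x^3$. So $\rho=-\dot s_3=0$. This completes the proof of
Result~\ref{r-main}.

The construction of $\Phi_{\rm pol}$ never divides by $\alpha$, and $\rho$ is a polynomial
in $\alpha^2$. Hence Eq.~(\ref{e-main}), and the criterion for a polynomial solution, hold
also for $\Lambda=0$ and $\Lambda<0$. For $\Lambda=0$ this establishes, in Bondi-Sachs gauge,
the structure expected in~\cite{Rost}, and does so without axisymmetry.

\section{Gravitational waves}
\label{s-GW}

We now consider a burst, for which all the profiles vanish outside $u_1<u<u_2$.

If $M=S=0$, Result~\ref{r-main} shows that the second order field with $\ell\ge2$ vanishes
identically for $u>u_2$. Thus Huygens' principle holds at second order: behind the burst,
the metric is de Sitter plus $\epsilon^2$ times a linearized solution with $\ell\le1$. The
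same is true if the source has a mass and spin of order $\epsilon^2$.

If instead $\tilde a\ne0$ in some harmonic, the tail is never absent on a cone $u>u_2$.
There, $\Phi_{\rm tail}$ describes a linearized solution whose Weyl component $\psi_0$ is
proportional to $r^{-2}(r^2J')'=x^5\partial_x^2\Phi$. So Eq.~(\ref{e-tail}) is a derivative
of $r^5\psi_0$, and it is unchanged by the addition of an outgoing wave. Its $n$th
derivative at $x=\alpha$ is a non-zero multiple of
\begin{equation}
\int_0^\infty\tilde a(u-\tau)\,(1-e^{-\alpha\tau})^ne^{-(\ell+1)\alpha\tau}d\tau,
\end{equation}
and by the Weierstrass approximation theorem these integrals cannot all vanish. At late
times the right side of Eq.~(\ref{e-tail}) is $\cO(e^{-(\ell+1)\alpha u})$.

Next we find the mass lost in the burst. Products of $k_Q$ with a wave have no $\ell=0$
part, so in this calculation $k$ stands for the sum of the waves only. Let $m$ be the
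linearized Misner-Sharp mass of the spherically symmetric part of the second order field
$p$. It satisfies $r^2\oint\cG_1[p]^r{}_u\,d\Omega=8\pi\dot m$, and outside the burst it is
the usual mass parameter. Denoting its total decrease by $E$, we have at every radius
\begin{equation}
8\pi E=\int du\oint r^2\,\cG_2[k,k]^r{}_u\,d\Omega.
\end{equation}
Let $\chi(r)$ be a smooth function that is $0$ for small $r$ and $1$ for large $r$, and put
$\xi=\chi\partial_u$. Multiply by $2\chi'$ and integrate over $r$. The symmetry of the
cubic vertex and Eq.~(\ref{e-gauge}) give
\begin{equation}
16\pi E=\int\Lie_\xi\bar g\cdot\cG_2[k,k]\,dV=-\frac12\int k\cdot\cG_1[\Lie_\xi k]\,dV
=-\frac12\int k\cdot\cG_1[\chi\dot k]\,dV,
\end{equation}
where the last step holds because $\Lie_\xi k-\chi\dot k$ has compact support. For a
Bondi-Sachs perturbation $\hat k$ with $\hat\beta=0$, the linearized equations give
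\begin{equation}
r^2k\cdot\cG_1[\hat k]=U^A\left[(r^4\hat U_A')'+r^2D^B\hat\gamma'_{AB}\right]
+\gamma^{AB}\hat\cE_{AB}.
\end{equation}
Put $\hat k=\chi\dot k$ and integrate by parts, so that every term is proportional to
$\chi'$. Since $\chi$ is arbitrary, we find at every radius
\begin{equation}
E=\frac1{16\pi}\int du\oint\left[\tfrac12r^2\dot\gamma^{AB}
\left(\dot\gamma_{AB}-f\gamma'_{AB}+2D_AU_B\right)+r^4U^{A\prime}\dot U_A\right]d\Omega.
\label{e-flux}
\end{equation}

As Eq.~(\ref{e-flux}) is independent of $r$, only the $x^0$ term of the integrand is
needed. From Eq.~(\ref{e-JUw}),
$\dot J-fJ'+2U=-\dot\Phi_0x-(\frac12L\Phi_0+\alpha^2\Phi_2)x^2+\dots$ and
$r^4U'=\frac12\lambda(\Phi_0r+\Phi_1+\dots)$. Each harmonic therefore contributes
\begin{equation}
\frac{\lambda L}{64\pi}\int\left[\dot\Phi_0^2-\alpha^2\Phi_1\dot\Phi_0
+\tfrac12\dot J_0(\cM\Phi)_0\right]du,
\end{equation}
and the last term is zero. Multiplying $\cM\Phi=0$ by $\dot\Phi$ shows that
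$\int\dot\Phi\,[\dot\Phi+(x^2-\alpha^2)\partial_x\Phi]\,du$ is independent of $x$. We may
thus evaluate it at $x=\alpha$ instead of $x=0$, and Eq.~(\ref{e-out}) gives
\begin{equation}
E=\sum\frac{(\ell+2)!}{64\pi\,(\ell-2)!\,[(2\ell-1)!!]^2}
\int\Big[\partial_u\prod_{n=1}^\ell(\partial_u+n\alpha)\,a_{\ell m}\Big]^2du,
\label{e-E}
\end{equation}
summed over $\ell$, $m$ and parity. This is positive for any non-zero burst. For $\ell=2$
the integrand is $\dddot a^{\,2}+5\alpha^2\ddot a^2+4\alpha^4\dot a^2$ up to a total
derivative, in agreement with~\cite{BBP,CHK}. That a second order change of mass is given
by a canonical energy flux is familiar~\cite{HW,CHS}. The use of the second order solution
is that it shows how $E$ can be measured at a finite distance.

Consider observers on a sphere of constant $u$ and $r$, with 4-velocities $v^a$ orthogonal
to the sphere, and let $e^a$ be the unit radial vector in the rest frame of each. They
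measure the radial tidal field $\mathcal T=C_{abcd}v^ae^bv^ce^d$ by geodesic deviation. The
bivector $v^{[a}e^{b]}$ is invariant under radial boosts, so $\mathcal T$ does not depend
on their speeds or accelerations. A linearized solution with mass $m$ contributes $-2m/r^3$
to the average of $\mathcal T$ over the sphere, and harmonics with $\ell\ge1$ contribute
nothing. For $u>u_2$ the first order waves are absent, and the tails have $\ell\ge2$.
This proves the following.

\begin{result}
\label{r-E}
For any $M$ and $S$, and on every sphere with $u>u_2$, the burst changes the average of
$\mathcal T$ by
\begin{equation}
\delta\overline{\mathcal T}=\frac{2\epsilon^2E}{r^3}+\cO(\epsilon^3),
\end{equation}
with $E$ given by Eq.~(\ref{e-E}). This holds inside and beyond the horizon, for all
radially moving observers.
\end{result}

\subsection{Discussion}

The energy considered in~\cite{Bishop} is built from $\psi_4$, which is rescaled by a radial
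boost. Its conservation therefore restricts the motion of the observers, and the
comoving de Sitter observers were found not to qualify. The quantity in Result~\ref{r-E} is
boost invariant. Comoving observers, other inertial observers in radial motion, and
accelerated observers all obtain the same $E$ from it, at any distance. The price is that
they must measure a second order effect.

Result~\ref{r-main} is sharp, in that the polynomial form does not extend to third order
even when $M=S=0$. To see this, take an axisymmetric even quadrupole burst of amplitude
$\epsilon_1$, followed by a second burst of amplitude $\epsilon_2$ and profile $a$. By
symmetry the first burst leaves no $\ell=1$ field, so at second order it leaves only the
mass $-\epsilon_1^2E$. During the second burst, the equations at order
$\epsilon_1^2\epsilon_2$ are then those for a wave interacting with this mass. By
Eq.~(\ref{e-main}) they have $\rho=2(2\ell+1)E\dot a\ne0$.

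\section{Gravitational waves from an equal mass binary}
\label{s-bin}

Take two equal bodies of total mass $M$ in a circular orbit of radius $r_0$, as
in~\cite{Bishop}. Let $\omega$ be the frequency of the quadrupole wave, so that the field
is invariant under $\partial_u+\frac12\omega\partial_\phi$. For slow motion
$S=\frac12Mr_0^2\omega$, and Eq.~(\ref{e-K}) gives
\begin{equation}
\tilde a=\Big(M-\frac{2\alpha^2S}{\omega}\Big)\dot a=M(1-\alpha^2r_0^2)\,\dot a
\end{equation}
in every harmonic. The orbital angular momentum thus reduces the tail by the same
fraction for all multipoles. For the quadrupole with $a\propto e^{i\omega u}$,
Eq.~(\ref{e-tail}) on the horizon becomes
\begin{equation}
\partial_x^3\Phi_{\rm tail}\big|_{x=\alpha}
=-\frac{10\,i\omega M(1-\alpha^2r_0^2)}{3\alpha+i\omega}\,a.
\end{equation}
The interaction of this wave with itself adds only polynomial terms, at frequencies $0$ and
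$2\omega$. The spin correction is controlled by $\alpha^2r_0^2$, the parameter that was
found in~\cite{Bishop} to control the generation of the wave. It is far too small to be
observed in any known binary.

\section{Conclusion}
\label{s-conc}

The second order field of outgoing GWs about de Sitter spacetime has been found for all
multipoles and both parities. Waves interacting with waves give a polynomial in $1/r$ and
leave no tail. Mass and spin give the single integral of Eq.~(\ref{e-tail}), in which the
spin term is proportional to $\Lambda$. Both facts follow from one residue at $r=0$.

The solution also gives an operational meaning to the loss of mass. A burst lowers the
mass in the tidal field by a positive amount, on which inertial and accelerated observers
agree at every radius.

Two problems remain. The profiles have been treated as given, and relating them to a
material source at second order requires matching to an interior solution. Also, the series
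of Result~\ref{r-all} is formal, and we have not determined whether it converges.

\appendix
\section{A direct check}
\label{a-check}

We verify directly that $\rho=0$ for the $\ell=4$ field generated by an even quadrupole. In
axisymmetry, with $h=e^{2c}d\theta^2+e^{-2c}\sin^2\theta\,d\phi^2$ and $U=U^\theta$,
Eqs.~(\ref{e-b}), (\ref{e-U}) and (\ref{e-ev}) become $\beta'=\frac12rc'^2$ and
\begin{align}
(r^4e^{2c-2\beta}U')'&=2r^2\left[r^2(\beta_\theta/r^2)'-c'_\theta-2c'\cot\theta
+2c'c_\theta\right],\label{e-A1}\\
4r(r\dot c)'&=\left[2rVc'-r^2(2c_\theta U+U_\theta-U\cot\theta)\right]'
-2r^2\left[(c'U)_\theta+c'U\cot\theta\right]\nonumber\\
&\quad+\tfrac12r^4e^{2c-2\beta}U'^2
+2e^{2\beta-2c}\left(\beta_\theta^2+\beta_{\theta\theta}-\beta_\theta\cot\theta\right).
\label{e-A2}
\end{align}
The $\ell=4$ part is isolated by keeping the highest power of $e^{i\theta}$, so that
$\cot\theta$ is replaced by $i$. Only the two highest powers of $x$ are needed, and they do
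not involve $\alpha$. With $A(u)$ a multiple of the profile, Eq.~(\ref{e-JUw}) gives at
first order
\begin{equation}
c=Ax^3e^{2i\theta},\qquad U=i(6Ax^4+8\dot Ax^3)e^{2i\theta},\qquad
w=(6Ax^2+12\dot Ax)e^{2i\theta}.
\end{equation}
At second order put $c=(c_6x^6+c_5x^5)e^{4i\theta}$. Then
$\beta=-\frac34A^2x^6e^{4i\theta}$, and Eq.~(\ref{e-A1}) gives
\begin{equation}
U=i\left[\left(\tfrac{18}{7}c_6-6A^2\right)x^7
+\left(\tfrac{10}{3}c_5-8A\dot A\right)x^6\right]e^{4i\theta}.
\end{equation}
The $x^6$ and $x^5$ terms of Eq.~(\ref{e-A2}) are
\begin{equation}
0=\tfrac{150}{7}c_6-300A^2,\qquad -20\dot c_6=-560A\dot A.
\end{equation}
The coefficient $c_5$ has dropped out, so these are two equations for one unknown. Both are
satisfied by $c_6=14A^2$, as Result~\ref{r-main} requires.

\begin{thebibliography}{99}

\bibitem{Bondi62} H. Bondi, M.~G.~J. van der Burg and A.~W.~K. Metzner, Proc. R. Soc. A
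{\bf 269}, 21 (1962).
\bibitem{Sachs62} R.~K. Sachs, Proc. R. Soc. A {\bf 270}, 103 (1962).
\bibitem{ABK} A. Ashtekar, B. Bonga and A. Kesavan, Phys. Rev. D {\bf 92}, 104032 (2015),
arXiv:1510.05593.
\bibitem{DH} G. Date and S.~J. Hoque, Phys. Rev. D {\bf 94}, 064039 (2016),
arXiv:1510.07856.
\bibitem{Bishop} N.~T. Bishop, {\it Gravitational waves in a de Sitter universe},
Phys. Rev. D {\bf 93}, 044025 (2016).
\bibitem{CHS} P.~T. Chru\'sciel, S.~J. Hoque and T. Smo{\l}ka, Phys. Rev. D {\bf 103},
064008 (2021).
\bibitem{KL} M. Kolanowski and J. Lewandowski, Phys. Rev. D {\bf 102}, 124052 (2020).
\bibitem{BBP} B. Bonga, C. Bunster and A. P\'erez, {\it Gravitational radiation with
$\Lambda>0$}, arXiv:2306.08029.
\bibitem{CHK} G. Comp\`ere, S.~J. Hoque and E.~\c{S}. Kutluk, {\it The SO(1,4) flux-balance
laws of de Sitter at quadrupolar order}, arXiv:2411.16215.
\bibitem{HHKV} Harsh, S.~J. Hoque, S.~P. Kashyap and A. Virmani, {\it de Sitter Teukolsky
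waves}, arXiv:2405.10777.
\bibitem{HSV} Harsh, O. Shetye and A. Virmani, {\it Linearised gravitational radiation in
de Sitter spacetime at all multipole orders}, arXiv:2610.24303.
\bibitem{CH} G. Comp\`ere and S.~J. Hoque, {\it Cosmological perturbations from localized
sources: a gauge-invariant multipolar theory}, arXiv:2610.26623.
\bibitem{PST} A. Poole, K. Skenderis and M. Taylor, Class. Quantum Grav. {\bf 36}, 095005
(2019).
\bibitem{CFR} G. Comp\`ere, A. Fiorucci and R. Ruzziconi, Class. Quantum Grav. {\bf 36},
195017 (2019).
\bibitem{Chu} Y.-Z. Chu, M.~A. Ismail and Y.-W. Liu, {\it Late time tails and nonlinear
memories in asymptotically de Sitter spacetimes}, arXiv:2101.01736.
\bibitem{BR} W.~B. Bonnor and M.~A. Rotenberg, Proc. R. Soc. A {\bf 289}, 247 (1966).
\bibitem{BD} L. Blanchet and T. Damour, Phys. Rev. D {\bf 46}, 4304 (1992).
\bibitem{Blanchet98} L. Blanchet, Class. Quantum Grav. {\bf 15}, 89 (1998).
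\bibitem{Almeida} G.~L. Almeida, A. M\"uller, S. Foffa and R. Sturani, {\it Angular momentum
tail contributions to compact binary dynamics}, arXiv:2603.20096.
\bibitem{HR} A.~J. Hunter and M.~A. Rotenberg, J. Phys. A {\bf 2}, 34 (1969).
\bibitem{BCFOS} L. Blanchet, G. Comp\`ere, G. Faye, R. Oliveri and A. Seraj, {\it Multipole
expansion of gravitational waves: memory effects and Bondi aspects}, arXiv:2303.07732.
\bibitem{Rost} A. Rostworowski, {\it Nonlinear gravitational tails}, arXiv:2612.00198.
\bibitem{GR} W.~D. Goldberger and A. Ross, Phys. Rev. D {\bf 81}, 124015 (2010).
\bibitem{MW} T. M\"adler and J. Winicour, Scholarpedia {\bf 11}, 33528 (2016),
arXiv:1609.01731.
\bibitem{NP} E.~T. Newman and R. Penrose, Proc. R. Soc. A {\bf 305}, 175 (1968).
\bibitem{Muk} S. Mukohyama, Phys. Rev. D {\bf 62}, 084015 (2000), hep-th/0004067.
\bibitem{KIS} H. Kodama, A. Ishibashi and O. Seto, Phys. Rev. D {\bf 62}, 064022 (2000).
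\bibitem{KI} H. Kodama and A. Ishibashi, Prog. Theor. Phys. {\bf 110}, 701 (2003),
hep-th/0305147.
\bibitem{HW} S. Hollands and R.~M. Wald, Commun. Math. Phys. {\bf 321}, 629 (2013).

\end{thebibliography}

\end{document}
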